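\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\DV}{\mathrm{DV}}
\newenvironment{statement}[1]{\paragraph{#1:}\itshape}{\par\vspace{2ex}}

\title{A normal form for the Darboux transform\\ of discrete isothermic nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hertrich-Jeromin, Hoffmann and Pinkall
that discrete isothermic nets in 4-space have Darboux transforms, and that
these are isothermic. Three vertices of the underlying hexahedron are moved
to the values of its three parameters. Then all coordinates commute, the
eighth vertex lies at infinity, and the closing conditions can be read off.
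Bianchi permutability and transforms of constant mean curvature are treated
as supplements.
\end{abstract}

\section{Introduction}
The discrete isothermic nets of Bobenko and Pinkall \cite{BP} are built from
quadrilaterals of cross ratio $-1$. Hertrich-Jeromin, Hoffmann and Pinkall
\cite{HHP} defined their Darboux transforms by a discrete form of the Riccati
equation of \cite{HP}. Their main theorem says that this overdetermined system
can be solved and that its solutions are isothermic. The difficulty lies in
the ``hexahedron lemma'', now known as the three-dimensional consistency of
the cross ratio equation. In \cite{HHP} it is reduced to the plane and then
verified by computer algebra.

Several proofs by hand have appeared since. The shortest one we know is due
to Bobenko and Suris \cite{BS1}, and it works in any associative algebra. They
derive several noncommutative reformulations of the equation, attach a
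$2\times2$ matrix to each edge, and use the reformulations to compare the four
entries of two matrix products. Other approaches use flat connections
\cite{HJ,BHRS}, Moutard nets in the light cone \cite{BS2} or, in the plane,
loxodromic motions along the edges of an ideal tetrahedron
\cite[Appendix]{AFIT}.

Our proof needs none of these auxiliary objects: we write the hexahedron down.
If its three parameters $a_i$ are distinct then, after a M\"obius
transformation, its vertices are
$$X=w,\qquad X_i=a_i,\qquad X_{ij}=a_i+a_j-a_ia_jw^{-1},\qquad X_{123}=\infty,$$
and all six faces are checked by computing the one difference $X_{ij}-X_i$.
We have not found this normalization in the literature. It is suggested by the
``tetrahedron property'' in \cite{BS1}, by which the cross ratio of
$X_1,X_2,X_3,X_{123}$ depends on the $a_i$ only. Neither that property nor any
other result of the cited papers is used in the proofs.

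We begin with the standard properties of the cross ratio and prove the
hexahedron lemma. After recalling isothermic nets we deduce the main theorem,
making explicit the degenerate cases which \cite{HHP} leaves tacit. Bianchi's
permutability theorem follows. In the last section we add a direct proof of
the theorem of \cite{HHP} on Darboux transforms of constant mean curvature.

\medskip
The only tool required for the main theorem is
\section{The Cross Ratio}
of a quadrilateral in $S^4=\HH\cup\{\infty\}$. By a quadrilateral we mean four
points $A,B,C,D$ such that cyclically consecutive ones are distinct. For
finite vertices we put, as in \cite{BP,HHP},
$$\Q=(A-B)(B-C)^{-1}(C-D)(D-A)^{-1},\qquad \DV=\Re\Q+i\,|\Im\Q|.$$
The maps $X\mapsto uX+v$, $u\neq0$, and $X\mapsto X^{-1}$ generate the group
of orientation preserving M\"obius transformations. They replace $\Q$ by
$u\Q u^{-1}$ and by $A^{-1}\Q A$, respectively\footnote{Use
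$A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}=B^{-1}(B-A)A^{-1}$.}. So $\DV$ extends to a
continuous M\"obius invariant of all quadrilaterals in $S^4$. Any three
distinct points can be moved to $\infty,0,1$, and hence to any other three.

For real $r\neq0$ and finite $A,B,D$ the definition gives
\begin{equation}\label{ratio}
\DV(A,B,\infty,D)=r\quad\Longleftrightarrow\quad B-A=r\,(D-A).
\end{equation}
Sending a vertex to $\infty$, one reads off the familiar properties of a real
cross ratio $r=\DV(A,B,C,D)$:
\begin{itemize}
\item[(a)] The vertices are concircular, and $r=1$ exactly when two opposite
vertices coincide.
\item[(b)] The orders $(B,C,D,A)$ and $(A,D,C,B)$ give $1/r$. Hence the orders
$(B,A,D,C)$ and $(D,C,B,A)$ give $r$.
\item[(c)] Three distinct vertices and any real $r\neq0$ determine exactly one
fourth vertex.
\end{itemize}
Below, $(i,j,k)$ is any permutation of $(1,2,3)$.

\begin{statement}{The Hexahedron lemma}
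Let $a_1,a_2,a_3\in\R\setminus\{0\}$, let $X,X_1,X_2,X_3$ be distinct points
of $S^4$, and define $X_{ij}=X_{ji}$ by
\begin{equation}\label{near}
\DV(X,X_i,X_{ij},X_j)=a_i/a_j.
\end{equation}
Unless $X_{12}=X_{13}=X_{23}$, there is exactly one point $X_{123}$ with
\begin{equation}\label{far}
\DV(X_k,X_{ik},X_{123},X_{jk})=a_i/a_j\qquad\text{for }k=1,2,3,
\end{equation}
and the eight points lie on a 2-sphere.
\end{statement}

Suppose first that the $a_i$ are distinct. By a M\"obius transformation we
arrange that $X_i=a_i$, and we write $X=w$. We claim that
$X_{ij}=a_i+a_j-a_ia_jw^{-1}$. Indeed, these points satisfy
\begin{equation}\label{edge}
X_{ij}-X_i=a_j\,(1-a_iw^{-1}),
\end{equation}
and since the real numbers $a_i$ commute with $w$,
$$\Q(X,X_i,X_{ij},X_j)
=\frac{w-a_i}{a_j(1-a_iw^{-1})}\cdot\frac{a_i(1-a_jw^{-1})}{w-a_j}
=\frac{a_i}{a_j}.$$
By continuity the claim also holds for $w=\infty$ and $w=0$. The latter is the
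excluded case, in which all $X_{ij}=\infty$. Now (\ref{edge}) shows that
$$X_{ik}-X_k=\frac{a_i}{a_j}\,(X_{jk}-X_k).$$
By (\ref{ratio}), this is (\ref{far}) with $X_{123}=\infty$.

If two parameters agree, say $a_1=a_2$, then $X_{12}=X$ and we take
$X_{123}=X_3$. Equation (\ref{far}) holds by (a) for $k=3$, and by (b) and
(\ref{near}) for $k=1,2$.

In either case $X_k,X_{ik},X_{jk}$ are distinct for some $k$, so $X_{123}$ is
unique by (c). Each new vertex lies on the circle through three distinct
earlier ones. Thus any 2-sphere through $X,X_1,X_2,X_3$ contains all eight
points, and the lemma is proved.

\medskip
The formulation in \cite{HHP}, with cross ratios $\mu$, $\mu\lambda$ and
$\lambda$ on the three pairs of opposite faces, is the case
$(a_1,a_2,a_3)=(\mu\lambda,\lambda,1)$.\footnote{Our exclusions are
necessary. If $X_i=X_j$, then (\ref{near}) is impossible or leaves $X_{ij}$
undetermined. If all $X_{ij}$ coincide, the same is true of (\ref{far}) and
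$X_{123}$.} The planar version with complex parameters has the same proof,
with $\Q$ in place of $\DV$.

For finite nonreal $w$ the normal form is a classical figure. The similarity
$Y\mapsto w(w-Y)$ takes $X$ to $0$, $X_i$ to $w(w-a_i)$ and $X_{ij}$ to
$(w-a_i)(w-a_j)$. These are the focus of the parabola $t\mapsto(w-t)^2$ and
the intersections of its tangents at $t=0,a_1,a_2,a_3$. That the faces at $X$
are concircular is Lambert's theorem: the circumcircle of three tangents
passes through the focus \cite{Hon}. For the relation of such figures of four
lines to lattice equations see \cite{KS}.

\medskip
We will place these hexahedra on the faces of
\section{Discrete isothermic nets}
Let $\Gamma\subset\Z^2$. Its edges and squares are those of $\Z^2$ whose
vertices all belong to $\Gamma$. We call $\Gamma$ connected, or simply
connected, if the resulting cell complex is. Rectangles, that is, products of
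two finite or infinite intervals, are simply connected. For an edge $pq$ we
set $\varepsilon_{pq}=1$ if it is parallel to the $m$-axis and
$\varepsilon_{pq}=-1$ if it is parallel to the $n$-axis.

\begin{statement}{Definition (Isothermic Net, \cite{BP})}
A map $F:\Gamma\to S^4$ with $F_p\neq F_q$ on all edges is an {\sc isothermic
net} if, on each square,
$$\DV(F_{m,n},F_{m+1,n},F_{m+1,n+1},F_{m,n+1})=-1.$$
\end{statement}

Given an edge $pq$ and a real number $c\neq0,1$, consider the equation
$\DV(F_p,Z,Z',F_q)=c$ for $Z\neq F_p,F_q$. If we move $F_p$ to $0$ and $F_q$
to $\infty$, then (b) and (\ref{ratio}) turn it into $Z'=(1-1/c)Z$. So, as is
well known (cf.\ \cite{BHRS,AFIT}), it says that
\begin{equation}\label{transport}
Z'=T_{qp}Z
\end{equation}
for a M\"obius transformation $T_{qp}$ which fixes $F_p$ and $F_q$. By (b) we
have $T_{pq}=T_{qp}^{-1}$.

\medskip
Imposing one such equation on every edge leads to
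\section{The Darboux transform}
and to the main theorem of \cite{HHP}.

\begin{statement}{Theorem and Definition (Darboux Transform)}
Let $F:\Gamma\to\HH$ be isothermic and $\lambda\in\R\setminus\{0\}$. A {\sc
Darboux transform} of $F$ with parameter $\lambda$ is a solution
$\hat F:\Gamma\to S^4$ of
\begin{equation}\label{riccati}
\DV(F_p,\hat F_p,\hat F_q,F_q)=\varepsilon_{pq}\lambda
\qquad\text{on all edges }pq.
\end{equation}
Every Darboux transform is isothermic, and corresponding faces of $F$ and
$\hat F$ lie on a common 2-sphere.

If $\Gamma$ is simply connected, $o\in\Gamma$ and $\lambda\neq\pm1$, then for
all but countably many $Z\in\HH$ there is exactly one Darboux transform
$\hat F:\Gamma\to\HH$ with $\hat F_o=Z$. On rectangles, existence holds for
$\lambda=\pm1$ as well.
\end{statement}

Let $\lambda\neq\pm1$. On a square we use the hexahedron lemma with
$$(a_1,a_2,a_3)=(1,-1,\lambda),\qquad
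(X,X_1,X_2)=(F_{m,n},F_{m+1,n},F_{m,n+1}).$$
Then $X_{12}=F_{m+1,n+1}$. By (b), the conditions on the four side faces are
the equations (\ref{riccati}) for the top face $(X_3,X_{13},X_{123},X_{23})$.

If $\hat F$ is a solution, take $X_3=\hat F_{m,n}$. None of the cross ratios
$-1,\pm\lambda$ equals $1$, so $X,X_1,X_2,X_3$ are distinct and
$X_{12}\neq X_{13}$ by (a). Hence the lemma applies, and by (c) the top face
is the face of $\hat F$. It has cross ratio $a_1/a_2=-1$ and shares a 2-sphere
with the face of $F$.\footnote{In the normal form the two faces are
$(w,1,w^{-1},-1)$ and $(\lambda,\lambda+v,\infty,\lambda-v)$, where
$v=1-\lambda w^{-1}$.}

To construct solutions, take $c=\varepsilon_{pq}\lambda$ in (\ref{transport}).
On a square the lemma applies to all but at most four points $X_3$. It shows
that both paths from $(m,n)$ to $(m+1,n+1)$ carry $X_3$ to the same point, and
by continuity they do so for every $X_3$. As $\Gamma$ is simply connected, the
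composition $T_p$ of the maps (\ref{transport}) along a path from $o$ to $p$
is therefore independent of the path. The only candidate for a solution is
$\hat F_p=T_pZ$. Discard the countably many $Z$ for which some $T_pZ$ equals
$F_p$ or $\infty$. Then also $\hat F_p\neq F_q$ on each edge, because $T_{qp}$
fixes $F_q$. So $\hat F$ solves (\ref{riccati}).

For $\lambda=\pm1$ the transform degenerates to a shift. Interchanging $m$ and
$n$ if necessary, let $\lambda=1$, and name the vertices of $F$ and of a
solution $\hat F$ over a square as before. By (a) we have $X_{13}=X$ or
$X_3=X_1$, and reversing $m$ we may assume the former. Then $X_{123}=X_2$ by
(b) and (c). So the top face is the side face $(X_3,X,X_2,X_{23})$, which has
cross ratio $-1$ and whose circle meets that of the bottom face twice. For
existence, use (\ref{transport}) along the column $m=m_0$ through $o$,
discarding $Z$ as above. Then put $\hat F_{m,n}=F_{m-1,n}$ for $m>m_0$ and
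$\hat F_{m,n}=F_{m+1,n}$ for $m<m_0$. The theorem is proved.

\medskip
The proof applies equally to nets $F$ in $S^4$. If $F$ and $Z$ lie in a
3-sphere then so does the transform we constructed, by (a). As in \cite{HHP},
another choice of the parameters gives Bianchi's permutability theorem:

\begin{statement}{Corollary}
Let $F^1,F^2$ be Darboux transforms of $F$ with parameters
$\lambda_1,\lambda_2\neq0,\pm1$, and let $F^1_p\neq F^2_p$ for all $p$. Then
$\DV(F,F^2,\hat F,F^1)=\lambda_2/\lambda_1$ defines an isothermic net $\hat F$
in $S^4$. It is a Darboux transform of $F^1$ with parameter $\lambda_2$, and
of $F^2$ with parameter $\lambda_1$.
\end{statement}

Indeed, apply the lemma on an edge to $(X,X_1,X_2,X_3)=(F_p,F^1_p,F^2_p,F_q)$
with parameters $(\lambda_1,\lambda_2,\varepsilon_{pq})$. Here
$X_{12}=\hat F_p$ and $X_{13}=F^1_q\neq F^2_q=X_{23}$. For $k=3$, equation
(\ref{far}) gives $X_{123}=\hat F_q$. For $k=1,2$ it gives the two Darboux
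conditions.

\medskip
We close with a supplement on
\section{Discrete nets of constant mean curvature}
in $\R^3=\Im\HH$. In \cite{HHP} these are singled out by a parallel net which
is both a Christoffel and a Darboux transform. Written out, the conditions
are as follows.

\begin{statement}{Definition (Constant mean curvature)}
An isothermic net $F:\Gamma\to\R^3$ has {\sc constant mean curvature}
$H\neq0$, with {\sc parallel net} $P:\Gamma\to\R^3$, if for some real
$\kappa\neq0$
$$P_q-P_p=\varepsilon_{pq}\kappa\,(F_q-F_p)^{-1},\qquad |P-F|=h:=1/|H|,$$
and $P$ is a Darboux transform of $F$ with parameter $\lambda^P=h^2/\kappa$.
\end{statement}

The next theorem is proved in \cite{HHP} by studying hexahedra with
trapezoidal faces; for an approach through conserved quantities see
\cite{BHRS}. We check it on a single edge. We leave out $\lambda=\pm1$, where
an initial value need not determine the transform. The formula for $\hat P$
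and its Christoffel property come from the permutability theorem for
Christoffel and Darboux transforms \cite{HP,HHP}.

\begin{statement}{Theorem}
Let $F$ be as in the definition, with $\Gamma$ connected, and let
$\hat F:\Gamma\to\R^3$ be a Darboux transform with parameter
$\lambda\neq0,\pm1$. If
\begin{equation}\label{initial}
|\hat F-P|^2=\delta:=h^2(1-\lambda/\lambda^P)=h^2-\lambda\kappa
\end{equation}
at one vertex, then $\hat F$ has constant mean curvature $H$, with parallel
net $\hat P=P+\lambda\kappa(\hat F-F)^{-1}$.
\end{statement}

Let $R_vx=-vxv^{-1}$ be the reflection of $\R^3$ in $v^\perp$. For real $k$,
right multiplication by $v$ shows that
\begin{equation}\label{mirror}
x-v+kv^{-1}=R_vx\quad\Longleftrightarrow\quad|x-v|^2=|x|^2-k.
\end{equation}
Put $N=P-F$ and $G=\hat F-F$. On an edge write $e=F_q-F_p$,
$\hat e=e+G_q-G_p$, $\varepsilon=\varepsilon_{pq}$ and $c=\varepsilon\lambda$.
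Given the two displayed conditions of the definition, the Darboux condition
for $P$ reads $N_peN_qe^{-1}=h^2$, that is, $N_q=R_eN_p$. So
$|N_p-e|^2=h^2-\varepsilon\kappa$ by (\ref{mirror}). Equation (\ref{riccati})
for $\hat F$ and its conjugate read
\begin{equation}\label{G}
G_qe^{-1}G_p=c\,\hat e=G_pe^{-1}G_q.
\end{equation}

We first show that (\ref{initial}) holds everywhere. Set $U=G_p-ce$,
$M=N_p-ce$ and $K=(c^2-c)|e|^2$. By (\ref{G}) we have
$(G_q+ce)e^{-1}U=(c-c^2)e$, so $U\neq0$ and $R_eG_q=ce+KU/|U|^2$. Thus
$$G_p-N_p=U-M,\qquad R_e(G_q-N_q)=KU/|U|^2-M.$$
Since $|M|^2=(1-c)|N_p|^2+c\,|N_p-e|^2+K=\delta+K$, taking norms gives
$$|G_q-N_q|^2-\delta=\frac{K}{|U|^2}\,\bigl(|G_p-N_p|^2-\delta\bigr).$$
Hence (\ref{initial}) passes from $p$ to $q$.

Now (\ref{mirror}) yields
$\hat N:=\hat P-\hat F=N-G+\lambda\kappa G^{-1}=R_GN$, so $|\hat N|=h$.
By (\ref{G}),
$$G_q^{-1}-G_p^{-1}=G_q^{-1}(e-\hat e)G_p^{-1}=(\hat e^{-1}-e^{-1})/c,$$
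so $\hat P_q-\hat P_p=\varepsilon\kappa\,\hat e^{-1}$. Finally, (\ref{G})
gives $R_{G_q}R_e=R_{\hat e}R_{G_p}$, so $\hat N_q=R_{\hat e}\hat N_p$, which
is the Darboux condition for $\hat P$. As $\hat F$ is isothermic by the main
theorem, it satisfies all conditions of the definition.

\begin{thebibliography}{99}
\bibitem{AFIT} M.~Arnold, D.~Fuchs, I.~Izmestiev, S.~Tabachnikov:
{\em Cross-ratio dynamics on ideal polygons}; arXiv:1812.05337.
\bibitem{BP} A.~Bobenko, U.~Pinkall: {\em Discrete isothermic surfaces};
J.~reine angew.\ Math.\ 475 (1996) 187--208.
\bibitem{BS1} A.~Bobenko, Yu.~Suris: {\em Integrable noncommutative equations
on quad-graphs. The consistency approach}; Lett.\ Math.\ Phys.\ 61 (2002)
241--254; arXiv:nlin/0206010.
\bibitem{BS2} A.~Bobenko, Yu.~Suris: {\em Isothermic surfaces in sphere
geometries as Moutard nets}; Proc.\ R.\ Soc.\ A 463 (2007) 3171--3193;
arXiv:math/0610434.
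\bibitem{BHRS} F.~Burstall, U.~Hertrich-Jeromin, W.~Rossman, S.~Santos:
{\em Discrete surfaces of constant mean curvature}; arXiv:0804.2707.
\bibitem{HJ} U.~Hertrich-Jeromin: {\em Transformations of discrete isothermic
nets and discrete cmc-1 surfaces in hyperbolic space}; Manuscripta Math.\ 102
(2000) 465--486; arXiv:math/9908161.
\bibitem{HHP} U.~Hertrich-Jeromin, T.~Hoffmann, U.~Pinkall: {\em A discrete
version of the Darboux transform for isothermic surfaces}; in: Discrete
Integrable Geometry and Physics, Clarendon Press, Oxford 1999, 59--81;
arXiv:dg-ga/9611009.
\bibitem{HP} U.~Hertrich-Jeromin, F.~Pedit: {\em Remarks on the Darboux
transform of isothermic surfaces}; Doc.\ Math.\ 2 (1997) 313--333.
\bibitem{Hon} R.~Honsberger: {\em Episodes in Nineteenth and Twentieth Century
Euclidean Geometry}; Mathematical Association of America 1995.
\bibitem{KS} B.~Konopelchenko, W.~Schief: {\em Menelaus' theorem, Clifford
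configurations and inversive geometry of the Schwarzian KP hierarchy};
arXiv:nlin/0105023.
\end{thebibliography}

\end{document}
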